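\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pair}[2]{(\!(#1,\,#2)\!)}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill{\bf Q.E.D.}\medskip}

\begin{document}

\title{{\bf Singular Lie algebroids and the non-degeneracy\\ of the cohomology pairing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem, posed by Evens, Lu and Weinstein, of deciding when
their pairing on Lie algebroid cohomology is non-degenerate. If a
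generically transitive Lie algebroid has rank equal to the dimension of
its base, we show that the pairing is non-degenerate exactly when the
algebroid is transitive. Thus a generically symplectic Poisson manifold
has a non-degenerate pairing exactly when it is symplectic. The rank
condition is sharp: in each dimension $n\geq5$ there are compact
counterexamples of every rank $r>n$. Moreover, every compact manifold of
dimension at least four carries a singular Lie algebroid with
finite-dimensional cohomology and a non-degenerate pairing. These
examples come from analogues of the $b$-tangent bundle in higher
codimension, for which non-degeneracy is equivalent to a condition on an
Euler class. We also prove that non-degeneracy on all open subsets, with
coefficients in all representations up to homotopy, characterizes
transitive Lie algebroids.
\end{abstract}

\tableofcontents

\section{Introduction}
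\label{sec_intro}

Let $A$ be a Lie algebroid of rank $r$ over a manifold $P$ of dimension
$n$, with anchor $\rho:A\to TP$. Evens, Lu and Weinstein \cite{elw}
found a canonical representation of $A$ on the line bundle
$Q_A=\wedge^rA\otimes|\wedge^nT^*P|$, and proved that integration over
$P$ defines a pairing
\begin{equation}
\label{eq_pairing}
H^k(A)\times H^{r-k}_c(A,Q_A)\longrightarrow\R .
\end{equation}
We say that $A$ {\bf satisfies duality} if this pairing is
non-degenerate in both arguments for every $k$. The pairing is
{\bf perfect} if, in addition, all these spaces are finite-dimensional.
We call $A$ {\bf transitive} if $\rho$ is onto, {\bf generically
transitive} if $\rho$ is onto over a dense set, and {\bf singular} if
the rank of $\rho$ is not locally constant.

Tangent bundles and Lie algebras satisfy duality. Section 5 of
\cite{elw} gives examples that do not, and that paper poses the problem
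of deciding when duality holds. The main example of interest is the
cotangent Lie algebroid of a Poisson manifold, which is usually
singular.

\bigskip
Several sufficient conditions have been found since. Transitive Lie
algebroids satisfy duality, by work of Huebschmann \cite{hu} and of
Kubarski and Mishchenko \cite{km}. So do elliptic complex Lie algebroids
over compact manifolds \cite{bl,st}, but a real Lie algebroid is elliptic
only when it is transitive. Crainic, Fernandes and Mart\'inez Torres
\cite{cfm} proved a duality, with values in the invariant functions, for
source-proper groupoids. Among regular foliations the answer can depend on
arithmetic: an irrational linear flow on the $2$-torus satisfies duality
exactly when its slope is not a Liouville number, as follows from the
Fourier analysis in \cite{gw}. Huebschmann \cite{hu} expected that
duality should in general reflect some regularity of the algebroid.

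\bigskip
In this paper we give conditions that are both necessary and sufficient.
We first show that a generically transitive Lie algebroid of rank $r=n$
satisfies duality if and only if it is transitive (Corollary
\ref{cor_rank-n}). The obstruction comes from the modular class. This settles
the problem for all generically symplectic Poisson manifolds, and with
one more argument for all Poisson surfaces (Theorem \ref{thm_poisson}).

We then ask which Lie algebroids satisfy duality on every open subset,
as the transitive ones do. For a connected Poisson manifold the answer
is that the Poisson structure is symplectic or zero. For an arbitrary
Lie algebroid, if coefficients in representations up to homotopy are
allowed, the answer is that $A$ is transitive (Theorem
\ref{thm_all}).

These results suggest that duality forces every generically transitive
Lie algebroid to be transitive. We show that this is false as soon as
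$r>n$. To a section of a vector bundle vanishing along a submanifold $L$
we attach, under a condition on the codimension, a Lie algebroid that
generalizes the $b$-tangent bundle. Its pairing is perfect if and only if
multiplication by the twisted Euler class of the normal bundle of $L$ is
an isomorphism (Theorem \ref{thm_euler}). It follows that every compact
manifold of dimension at least four carries a singular, generically
transitive Lie algebroid with a perfect pairing (Theorem
\ref{thm_every}). It also follows that for $n\geq5$ such algebroids of
rank $r$ exist over some compact $n$-manifold exactly when $r>n$ (Theorem
\ref{thm_sharp}). We know of no earlier singular examples with a perfect
pairing.

We do not obtain a geometric criterion for a single arbitrary Lie
algebroid. Remark \ref{rem_open} lists the questions that our results
leave open.

\section{Differential calculus and the pairing}
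\label{sec_calculus}

This section collects the facts that we need. For a representation $E$
of $A$, write $C^k(A,E)=\Gamma(\wedge^kA^*\otimes E)$, with differential
$d$. A subscript $c$ denotes compact supports. The space $C^r(A,Q_A)$ is
the space of densities on $P$, and the pairing is
$\pair{\xi}{\beta}=\int_P\xi\wedge\beta$.

By the Stokes theorem of \cite[Section 5]{elw}, for
$\beta\in C^{r-1}(A,Q_A)$ and a local frame $a_1,\dots,a_r$ of $A$ there
are smooth local densities $\mu_\alpha$ such that
\begin{equation}
\label{eq_stokes}
d\beta=\sum_\alpha L_{\rho(a_\alpha)}\mu_\alpha ,
\end{equation}
and $\int_Pd\beta=0$ when $\beta$ has compact support. Hence
$\pair{d\xi}{\beta}=\pm\pair{\xi}{d\beta}$. In the same way one pairs
$H^k(A,E)$ with $H^{r-k}_c(A,E^*\otimes Q_A)$.

We use the {\bf splitting theorem} \cite{fe,blm}: near a point where
$\rho$ has rank $k$, the Lie algebroid $A$ is isomorphic to
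$T\R^k\times A'$, where $A'$ is a Lie algebroid over $\R^{n-k}$ whose
anchor vanishes at the origin.

\begin{thm}[see \cite{hu,km}]
\label{thm_transitive}
If $A$ is transitive, the pairing defines an isomorphism from
$H^k(A,E)$ onto the algebraic dual of $H^{r-k}_c(A,E^*\otimes Q_A)$.
\end{thm}

The case of trivial $E$ is the theorem of \cite{km}, and coefficients do
not affect the argument. Locally $A=T\R^n\times\mathfrak g$, and parallel
transport along $\R^n$ makes $E$ a constant $\mathfrak g$-module. On open
subsets of such a chart the assertion is the tensor product of de Rham
duality and Lie algebra duality. The usual Mayer--Vietoris argument then
gives it on $P$.

\bigskip
For $a\in\Gamma(A)$, the Lie derivative $L_a=d\,i_a+i_ad$ acts by zero on
cohomology. Consequently,
\begin{equation}
\label{eq_cartan}
\text{a subcomplex preserved by $i_a$ on which $L_a$ is bijective is acyclic.}
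\end{equation}
We will apply this to sections whose anchor is an Euler vector field, in
the spirit of \cite{blm,sc}.

\begin{lem}
\label{lem_euler}
Let $T$ be an open disc bundle in a vector bundle over $L$, and let $\Eu$
be the Euler vector field. For $k>0$, the operator $\Eu+k$ is bijective
on $C^\infty(T)$. For an integer $j\geq0$, the kernel of $\Eu-j$ consists
of the fibrewise homogeneous polynomials of degree $j$, the space
$C^\infty(T)$ is the direct sum of the kernel and the image, and $\Eu-j$
is bijective on the image.
\end{lem}

\pf On functions that vanish along $L$ to order greater than $-k$, the
inverse of $\Eu+k$ sends $\phi$ to
$\int_0^1\lambda^{k-1}\phi(\lambda v)\,d\lambda$. On homogeneous
polynomials of degree $i$, it is multiplication by $(i+k)^{-1}$ whenever
$i+k\neq0$. Now apply Taylor's formula. \qed

\section{The modular class as an obstruction}
\label{sec_modular}

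Suppose that $P$ is connected. Then $H^0(A)=\R$ whenever $A$ is
generically transitive, since an invariant function has zero
differential on a dense set. The same holds whenever $H^0(A)$ is
finite-dimensional, since every smooth function of an invariant function
is invariant.

\begin{thm}
\label{thm_section}
Assume that $H^0(A)=\R$. Let $\Lambda$ be a representation of $A$ on a
real line bundle, and let $s$ be an invariant section whose zero set $Z$
is neither empty nor all of $P$. Then $A$ does not satisfy duality. If
$Z$ has measure zero, the characteristic class of $\Lambda$ is a non-zero
element of $H^1(A)$ that pairs to zero with $H^{r-1}_c(A,Q_A)$.
\end{thm}

\pf Choose a fibre metric $h$ on $\Lambda$, and define $\vartheta\in
C^1(A)$ by $D_ah=\vartheta(a)h$. Then $\vartheta$ is a cocycle
representing $-2$ times the characteristic class of $\Lambda$, and the
function $f=h(s,s)$ satisfies $df=f\vartheta$.

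Let $U=P\setminus Z$. Choose a smooth function $\chi$ on $\R$ equal to
$0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and set
\[
\chi_j=\chi(j^{-1}\log f),\qquad g_j=\int_0^{\log f}\chi(t/j)\,dt .
\]
Both functions are constant near $Z$, so they extend smoothly to $P$. The
$\chi_j$ are uniformly bounded and converge pointwise to the indicator
function of $U$. Moreover,
\[
d\chi_j=j^{-1}\chi'(j^{-1}\log f)\,\vartheta,\qquad dg_j=\chi_j\vartheta .
\]

Suppose first that $Z$ has positive measure. For
$\beta\in C^{r-1}_c(A,Q_A)$,
\[
\int_Ud\beta=\lim_j\pair{\chi_j}{d\beta}=-\lim_j\pair{d\chi_j}{\beta}=0 .
\]
The indicator function of $U$ is not almost everywhere constant, so there
is a compactly supported density $\mu$ with $\int_P\mu=0$ and
$\int_U\mu\neq0$. Its class in $H^r_c(A,Q_A)$ is non-zero, and it pairs
to zero with $H^0(A)=\R$.

Suppose now that $Z$ has measure zero. For every cocycle
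$\beta\in C^{r-1}_c(A,Q_A)$, dominated convergence gives
\[
\pair{\vartheta}{\beta}=\lim_j\pair{dg_j}{\beta}=0 .
\]
If $\vartheta=dg$, then $fe^{-g}$ is invariant, hence constant. This is
impossible, because it vanishes on $Z$ and not on $U$. \qed

\begin{cor}
\label{cor_rank-n}
Let $A$ have rank $n=\dim P$. Assume that $A$ has an open orbit and that
$H^0(A)=\R$; both conditions hold if $P$ is connected and $A$ is
generically transitive. Then $A$ satisfies duality if and only if $\rho$
is an isomorphism.
\end{cor}

\pf The anchor intertwines $L_a$ and $L_{\rho(a)}$. Hence $\det\rho$ is
an invariant section of the representation dual to
$\wedge^nA\otimes\wedge^nT^*P$, and it is non-zero on the open orbit. By
Theorem \ref{thm_section}, duality implies that it has no zeros. The
converse is de Rham duality. \qed

In this case the class $[\vartheta]$ is twice the modular class of $A$.
Its description as a logarithmic derivative is familiar for log
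symplectic manifolds \cite{gmp}.

\begin{exam}
\label{exam_hypersurface}
{\em Suppose that the orbits of $A$ are tangent to a non-empty closed
hypersurface $Z$. The functions with at most a simple pole along $Z$ are
the sections of a line bundle on which $A$ acts. The function $1$ is an
invariant section with zero set $Z$. So a generically transitive Lie
algebroid of any rank with such a hypersurface fails to satisfy duality.}
\end{exam}

\section{Duality on open subsets and the case of $T^*P$}
\label{sec_open}

We first exclude orbits of intermediate dimension, and then a mixture of
open orbits with a region where the anchor vanishes.

\begin{lem}
\label{lem_middle}
If $\rho$ has constant rank $k$ on a non-empty open set, with $0<k<n$,
then $A|_W$ fails to satisfy duality for some open set $W$.
\end{lem}

\pf By the splitting theorem we may assume that $A=T\R^k\times A'$ over
$\R^k\times\R^{n-k}$, with coordinates $(x,w)$, where $A'$ has zero
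anchor. Let $W$ be the complement of the origin.

Choose functions $h_j(w)$ whose supports are disjoint compact subsets of
$\R^{n-k}\setminus\{0\}$ shrinking to $0$, and points $w_j$ with
$h_j(w_j)=j$. Choose $k$-forms $\eta_j=d\zeta_j$ on $\R^k$ with integral
$1$, supported in $|x|<1/j$. The sum $\xi=\sum_jh_j\eta_j$ is locally
finite on $W$, and its terms $d(h_j\zeta_j)$ are coboundaries. So $\xi$
is a cocycle that pairs to zero with every compactly supported cocycle on
$W$.

Suppose that $\xi=d\gamma$ on $W$. Restricting to the subalgebroid
$T\R^k$ and using Stokes' theorem, we get
\[
j=\int_{|x|\leq1}\xi(\cdot,w_j)=\int_{|x|=1}\gamma(\cdot,w_j).
\]
The right hand side is bounded as $j\to\infty$, a contradiction. \qed

\begin{lem}
\label{lem_flat}
Let $P$ be connected and $n>0$. Let $U$ be the set where $\rho$ is onto,
and $U_0$ the interior of the set where $\rho=0$. If $U$ and $U_0$ are
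non-empty and their union is dense, then $A$ does not satisfy duality.
\end{lem}

\pf The open set $\Omega=P\setminus\overline{U_0}$ contains $U$ as a
dense subset, and it has a boundary point. In a chart around that point,
we can find an open ball $B\subset\Omega$ whose boundary contains a point
$x_0\in\overline{U_0}$. The anchor vanishes to infinite order at $x_0$,
and every invariant function is constant on $B$.

For large $j$, let $x_j$ be the point on the radius of $B$ through $x_0$
at distance $2^{-j}$ from $x_0$. The balls of radius $2^{-j-2}$ about the
$x_j$ are disjoint and lie in $B$. The numbers
\[
\epsilon_j=2^{-j^2}+|\rho(x_j)|+|\partial\rho(x_j)|
\]
decrease faster than every power of $2^{-j}$. Choose a smooth function
$\phi$ supported in the unit ball with $\phi(0)=1$ and $\int\phi=0$.
Then
\[
\mu=\sum_j\epsilon_j^{1/2}\,\phi\bigl(2^{j+2}(x-x_j)\bigr)\,|dx|
\]
is a smooth compactly supported density that pairs to zero with $H^0(A)$.
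If it were a coboundary, (\ref{eq_stokes}) evaluated at $x_j$ would give
$\epsilon_j^{1/2}\leq C\epsilon_j$ for a constant $C$ and all large $j$,
which is false. \qed

\begin{thm}
\label{thm_open}
Let $P$ be connected, and suppose that $A|_W$ satisfies duality for every
open set $W\subset P$. Then either $\rho=0$ or $A$ is generically
transitive. If $r\leq n$, then $\rho$ is either zero or an isomorphism.
\end{thm}

\pf We may assume that $n>0$. The rank of $\rho$ is locally constant on a
dense open set, so $U\cup U_0$ is dense by Lemma \ref{lem_middle}. By
Lemma \ref{lem_flat}, one of these two sets is empty. The last assertion
follows from Corollary \ref{cor_rank-n}. \qed

\begin{thm}
\label{thm_poisson}
Let $(P,\pi)$ be a connected Poisson manifold, and let $A=T^*P$.

1) Suppose that $\pi$ has an open leaf and only constant Casimir
functions, as is the case when $\pi$ is symplectic on a dense set. Then
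$A$ satisfies duality if and only if $\pi$ is symplectic.

2) The restriction of $A$ to every open subset satisfies duality if and
only if $\pi$ is symplectic or zero.

3) If $\dim P=2$, then $A$ satisfies duality if and only if $\pi$ is
symplectic or zero.
\end{thm}

\pf If $\pi$ is symplectic, then $A\cong TP$. If $\pi=0$, both
differentials vanish. Duality holds in either case. The converses in 1)
and 2) are Corollary \ref{cor_rank-n} and Theorem \ref{thm_open}. On a
surface the rank of $\pi$ is $0$ or $2$, so $U\cup U_0$ is dense, and 3)
follows from Lemma \ref{lem_flat} and 1). \qed

\begin{exam}
{\em The Bruhat--Poisson structure on a flag manifold of positive
dimension is symplectic exactly on the open Bruhat cell. Its modular
class, computed in \cite[Section 4]{elw}, is therefore a non-zero element
of the kernel of the pairing.}
\end{exam}

\section{The Lie algebroid of a section}
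\label{sec_section}

A {\bf derivation} of a vector bundle $V$ is an operator $D$ on its
sections such that $D(f\sigma)=fD\sigma+X(f)\sigma$ for some vector field
$X$, called the {\bf symbol} of $D$. The derivations are the sections of
the gauge Lie algebroid $\Der(V)$.

Throughout this section, $P$ is compact, $V\to P$ is a real vector bundle
of rank $m$, and $y$ is a section of $V$. We assume that $L=y^{-1}(0)$ is
a non-empty submanifold of codimension $c\geq1$, that the derivative of
$y$ along $L$ has kernel $TL$, and that
\begin{equation}
\label{eq_codim}
c=m\quad\text{or}\quad c\leq2 .
\end{equation}
Let $U=P\setminus L$. Let $N$ be the normal bundle of $L$, with unit
sphere bundle $S$ and orientation local system $\Or_N$.

\begin{prop}
\label{prop_algebroid}
The derivations $D$ of $V$ with $Dy=0$ are the sections of a Lie
algebroid $A=A(V,y)$ of rank $n+m^2-m$, whose anchor is the symbol. It is
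transitive over $U$, and its anchor is tangent to $L$.
\end{prop}

\pf These derivations are closed under commutators, so the point is to
show that they form a locally free module. Over $U$, choose a metric on
$V$ and let $W=y^\perp$. Then
\begin{equation}
\label{eq_over-U}
A|_U=\Der(W)\oplus\Hom(W,\R y),
\end{equation}
which is transitive and has the stated rank.

Identify a neighbourhood of $L$ with a disc bundle $p:T\to L$ in $N$. By
Taylor's formula, $y(v)=\Phi(v)v$ for a bundle map $\Phi:p^*N\to V$ that
is injective near $L$. After shrinking $T$ we may therefore assume that
\[
V|_T=p^*(N\oplus R),\qquad y(v)=(v,0),
\]
where $R$ is a vector bundle over $L$ of rank $m-c$. We scale the metric
on $N$ so that $T$ has radius $2$.

Trivialize $N$ and $R$ over a chart of $L$ with coordinates $x$. A
derivation has the form $D=X\cdot\partial_x+Y\cdot\partial_v+g$, where
$g=(g_{ij})$ is a $2\times2$ block matrix acting on $N\oplus R$. The
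equation $Dy=0$ reads
\[
Y=-g_{11}v,\qquad g_{21}v=0 .
\]
By (\ref{eq_codim}), the smooth solutions of the second equation are
$g_{21}=\kappa(v,\cdot)$, for a unique smooth $\kappa$ with values in
$\wedge^2N^*\otimes R$. This is immediate if $R=0$ or $c=1$. For $c=2$ it
says that every smooth solution of $\phi_1v_1+\phi_2v_2=0$ is a unique
smooth multiple of $(-v_2,v_1)$. We obtain a frame consisting of
\begin{equation}
\label{eq_frame}
\partial_{x_i},\qquad g-(g_{11}v)\cdot\partial_v,\qquad \kappa(v,\cdot),
\end{equation}
where $g$ runs over a basis of the constant matrices with $g_{21}=0$, and
$\kappa$ over a constant basis of $\wedge^2N^*\otimes R$. All the symbols
are tangent to $L$. \qed

For $m=c=1$ this is the $b$-tangent bundle of Melrose \cite{me}. For
$m=c$ it is locally the product of $TL$ with the transformation Lie
algebroid of $\mathfrak{gl}(c,\R)$ on $\R^c$. The case $c=2$, $m>2$ will
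allow us to take $V$ trivial.

\begin{thm}
\label{thm_euler}
For $A=A(V,y)$, the following are equivalent:

1) $A$ satisfies duality;

2) the pairing is perfect;

3) $H^\bullet(S,\Or_N)=0$;

4) multiplication by the Euler class of $N$ is an isomorphism
$H^k(L,\R)\to H^{k+c}(L,\Or_N)$ for every integer $k$.
\end{thm}

We prove three lemmas first. The frame (\ref{eq_frame}) identifies $A|_T$
with $p^*(A_0\oplus A_1)$. Here $A_0$, spanned by the first two kinds of
sections, is the bundle of derivations of $N\oplus R$ preserving $N$, and
$A_1=\wedge^2N^*\otimes R$. The section
\[
e=v\cdot\partial_v-\mathrm{id}
\]
of $A|_T$ has anchor $\Eu$. It commutes with the sections pulled back
from $A_0$, and $[e,a]=a$ for those pulled back from $A_1$. On the
coefficients of cochains in $p^*(\wedge^\bullet A_0^*\otimes\wedge^jA_1^*)$
we therefore have
\begin{equation}
\label{eq_weights}
L_e=\begin{cases}
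\Eu-j&\text{on }C^\bullet(A|_T),\\
\Eu+(\mathrm{rank}\,A_1-j)+c&\text{on }C^\bullet(A|_T,Q_A).
\end{cases}
\end{equation}

The first lemma is a form of the unitary trick. For a complex vector
bundle, we consider complex linear derivations whose symbols are complex
vector fields.

\begin{lem}
\label{lem_frames}
Let $V'\to M$ be a Hermitian vector bundle of rank $m$ with a nowhere
vanishing section $y'$. Let $A'$ be the complex Lie algebroid of
derivations annihilating $y'$, and $F'\to M$ the unitary frame bundle of
$W'=(y')^\perp$. There is an isomorphism
$H^\bullet(A')\cong H^\bullet(F',\C)$ that is compatible with restriction
to submanifolds of $M$.
\end{lem}

\pf As in (\ref{eq_over-U}), $A'=\Der(W')\oplus\Hom(W',\C y')$. The
orthogonal projection $\varpi$ onto $W'$ is a section of $A'$ with zero
anchor. Its adjoint action is $0$ on the first summand and $-1$ on the
second. By (\ref{eq_cartan}), applied to the non-zero eigenspaces of
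$L_\varpi$, restriction to $\Der(W')$ is a quasi-isomorphism.

Now $\Der(W')$ is the complexification of $TF'/U(m-1)$, so its cochains
are the invariant complex forms on $F'$. These compute
$H^\bullet(F',\C)$, because $U(m-1)$ is compact and connected. Both steps
commute with restriction. \qed

\begin{lem}
\label{lem_restrict}
Conditions 1) and 2) of Theorem \ref{thm_euler} are each equivalent to
the bijectivity of the restriction map
$H^\bullet(A|_T)\to H^\bullet(A|_{T\setminus L})$.
\end{lem}

\pf Since $j\leq\mathrm{rank}\,A_1$ and $c>0$, Lemma \ref{lem_euler} and
(\ref{eq_weights}) show that $L_e$ is bijective on the $Q_A$-valued
cochains over every disc bundle contained in $T$. So the complex of germs
along $L$ of such cochains is acyclic. This complex is the quotient of
$C^\bullet(A,Q_A)$ by $C^\bullet_c(A|_U,Q_A)$, and hence
\[
H^\bullet_c(A|_U,Q_A)\cong H^\bullet(A,Q_A).
\]
By Theorem \ref{thm_transitive}, the map
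$H^k(A)\to H^{r-k}(A,Q_A)^*$ defined by the pairing is thus identified
with the restriction $H^k(A)\to H^k(A|_U)$.

The target is finite-dimensional by Lemma \ref{lem_frames}, since $U$ is
diffeomorphic to the interior of a compact manifold with boundary. So 1)
and 2) each say that this restriction is bijective for all $k$. The
Mayer--Vietoris sequence of $P=U\cup T$ completes the proof. \qed

Let $\tilde S$ be the unit sphere bundle of $N\otimes\C$; it contains
$S$. Let $\tilde V$ be the pull-back of $(N\oplus R)\otimes\C$ to
$\tilde S$, with its section $\tilde y(v)=(v,0)$. Write $\tilde A$ and
$F\to\tilde S$ for the Lie algebroid and the frame bundle that Lemma
\ref{lem_frames} attaches to $(\tilde V,\tilde y)$.

\begin{lem}
\label{lem_complexify}
After complexification, the map
$H^\bullet(A|_T)\to H^\bullet(A|_{T\setminus L})$ is isomorphic to the
restriction map $H^\bullet(F,\C)\to H^\bullet(F|_S,\C)$.
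\end{lem}

\pf By Lemma \ref{lem_euler}, (\ref{eq_weights}) and (\ref{eq_cartan}),
the inclusion in $C^\bullet(A|_T)$ of the subcomplex
\[
K=\ker L_e=\bigoplus_{j\geq0}
\Gamma\bigl(L,\ \mathrm{Sym}^jN^*\otimes\wedge^jA_1^*\otimes\wedge^\bullet A_0^*\bigr)
\]
is a quasi-isomorphism. Let $A_S$ be the subalgebroid over $S$ of
elements whose anchor is tangent to $S$. By Lemma \ref{lem_frames},
restriction from $A|_{T\setminus L}$ to $A_S$ is a quasi-isomorphism, and
$H^\bullet(\tilde A)\to H^\bullet(A_S)\otimes\C$ is the map
$H^\bullet(F,\C)\to H^\bullet(F|_S,\C)$. It therefore suffices to factor
the restriction $K\otimes\C\to C^\bullet(A_S)\otimes\C$ through a
quasi-isomorphism
\[
\iota:K\otimes\C\longrightarrow C^\bullet(\tilde A).
\]

Extend $\tilde V$ and $\tilde y$ to the complement of the zero section in
$N\otimes\C$ by the same formulas. The derivations annihilating
$\tilde y$ there have a frame consisting of the expressions
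(\ref{eq_frame}), with $\partial_v$ now the holomorphic derivative,
together with the $\partial_{\bar v_i}$. The brackets of the first group
are given by the same polynomial formulas as in $A|_T$, and the
$\partial_{\bar v_i}$ commute with the whole frame.

Extend the polynomial coefficients of an element of $K\otimes\C$
holomorphically in $v$, and let it vanish on the $\partial_{\bar v_i}$.
This operation is independent of the trivialization and commutes with
$d$. Restricting the result to $\tilde S$ defines $\iota$. Since
$\partial_{\mathrm{Re}\,v}=\partial_v+\partial_{\bar v}$, further
restriction to $A_S$ gives the original restriction map.

The circle acts by scalars on $\tilde S$ and $\tilde V$, preserving
$\tilde y$. Up to sign, the action is generated by the section
$i(v\cdot\partial_v-\mathrm{id})-i\bar v\cdot\partial_{\bar v}$ of
$\tilde A$. Averaging is thus homotopic to the identity, and
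$H^\bullet(\tilde A)$ is computed by the invariant cochains. These
contain the image of $\iota$.

Let $B\subset\tilde A$ be the subalgebroid of combinations of the
$\partial_{\bar v_i}$ that are tangent to $\tilde S$. Because
$\bar v\cdot\partial_{\bar v}$ is transverse to $\tilde S$, the quotient
$\tilde A/B$ is the pull-back of $(A_0\oplus A_1)\otimes\C$, and the
pulled back sections are constant along $B$. Filter the invariant
cochains by the powers of the ideal generated by the annihilator of $B$.
The first differential in the resulting spectral sequence is the
tangential Cauchy--Riemann operator on the fibres of $\tilde S\to L$.

An invariant cochain with $j$ factors from $A_1^*$ has weight $j$ in its
remaining variables. The associated graded complex is therefore the sum,
over $j\geq0$, of the Dolbeault complexes along the fibres of
$\mathbb P(N\otimes\C)\to L$ with coefficients in
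\[
\Or(j)\otimes\wedge^jA_1^*\otimes\wedge^\bullet A_0^* .
\]
For $j\geq0$, the space $H^q(\mathbb{CP}^{c-1},\Or(j))$ vanishes when
$q>0$, and consists of the homogeneous polynomials of degree $j$ when
$q=0$. The Green operator on the fibre shows that this remains true with
smooth parameters in $L$. So the $E_1$ term has a single non-zero row,
and $\iota$ maps $K\otimes\C$ isomorphically onto it. Hence $\iota$ is a
quasi-isomorphism. \qed

\noindent{\bf Proof of Theorem \ref{thm_euler}.}
By Lemmas \ref{lem_restrict} and \ref{lem_complexify}, conditions 1) and
2) are equivalent to the vanishing of
$H^\bullet(F,F|_S)=H^\bullet_c(F|_{\tilde S\setminus S})$. The group
$U(m-1)$ is connected, so there is a spectral sequence converging to this
space with
\[
E_2^{p,q}=H^p_c(\tilde S\setminus S)\otimes H^q(U(m-1)).
\]
If $H^\bullet_c(\tilde S\setminus S)\neq0$, the non-zero term
$E_2^{p,0}$ with the least $p$ survives. Thus 1) and 2) hold exactly when
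$H^\bullet_c(\tilde S\setminus S)=0$.

The map $u+iw\mapsto(w/|w|,u)$ identifies $\tilde S\setminus S$ with the
open unit disc bundle of the pull-back of $N$ to $S$. By the Thom
isomorphism,
\[
H^p_c(\tilde S\setminus S)\cong H^{p-c}(S,\Or_N).
\]
This proves the equivalence with 3). The equivalence of 3) and 4) is the
Gysin sequence of $S\to L$ with coefficients in $\Or_N$. \qed

\section{Singular Lie algebroids that satisfy duality}
\label{sec_examples}

Condition 3) of Theorem \ref{thm_euler} fails when $c=1$, in agreement
with Example \ref{exam_hypersurface}. It also fails when $N$ is
orientable. The following example shows that it can hold.

\begin{exam}
\label{exam_veronese}
{\em Let $SO(3)$ act by conjugation on the unit sphere $S^4$ in the space
of traceless symmetric $3\times3$ matrices. Each singular orbit is a
Veronese surface $\RP^2\subset S^4$. Let $N_0$ be its normal bundle. The
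circle bundle $S_0$ of $N_0$ is a principal orbit
$SO(3)/(\mathbb Z/2)^2=S^3/\Gamma$, where $\Gamma$ is the quaternion
group.

Since $S^4$ is orientable and $\RP^2$ is not, $N_0$ is not orientable.
The fibres of $S_0\to\RP^2$ are connected, so $\Or_{N_0}$ defines a
non-trivial character of $\Gamma$. As $\Gamma$ acts trivially on
$H^\bullet(S^3)$, we get
\[
H^\bullet(S_0,\Or_{N_0})=0 .
\]}
\end{exam}

\begin{thm}
\label{thm_every}
Every compact connected manifold $P$ of dimension $n\geq4$ carries a
singular Lie algebroid with a dense open orbit and a perfect pairing.
\end{thm}

\pf Regard the Veronese surface as a submanifold of $\R^4$. The sphere
$S^{n-4}\subset\R^n$ has a tubular neighbourhood $\R^4\times S^{n-4}$, so
we can embed $L=\RP^2\times S^{n-4}$ in a chart of $P$. Its normal circle
bundle is $S_0\times S^{n-4}$, and condition 3) of Theorem
\ref{thm_euler} holds by the K\"unneth formula.

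Choose functions $y_1,\dots,y_m$ on $P$ whose common zero set is $L$ and
whose differentials span the conormal bundle. They define a section $y$
of the trivial bundle $V=P\times\R^m$, and $c=2$. The Lie algebroid
$A(V,y)$ has a perfect pairing by Theorem \ref{thm_euler}, and the
connected set $P\setminus L$ is an orbit. \qed

We now reduce the rank as far as Corollary \ref{cor_rank-n} allows.

\begin{exam}
\label{exam_six}
{\em Let $P_0$ be the unit sphere bundle of $N_0\oplus\R$. It is the
double of a tubular neighbourhood in $S^4$, hence a compact orientable
$4$-manifold. Let $V$ be the pull-back of $N_0$, and let $y(v,s)=v$. This
section vanishes transversally on two copies of $\RP^2$, each with normal
bundle $N_0$. So $A(V,y)$ has rank $6$ and a perfect pairing.

On the double cover of $P_0$ induced by $S^2\to\RP^2$, the normal bundle
becomes orientable and duality fails. Duality is therefore not inherited
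by finite covers, and it is not determined by the local structure of the
algebroid.}
\end{exam}

Let $A=A(V,y)$ with $m=c=2$. Choose a positive section $\nu$ of
$|\wedge^2V|$ that is pulled back from $L$ over $T$, shrinking $T$ if
necessary. The formula $D\nu=\theta(D)\nu$ defines a cocycle
$\theta\in C^1(A)$. Hence $A$ acts on $P\times S^1$ by the vector fields
$\rho(a)+\theta(a)\partial_t$. Let $\hat A$ be the corresponding
transformation Lie algebroid. It has the same rank as $A$.

\begin{prop}
\label{prop_circle}
The Lie algebroid $\hat A$ is transitive exactly over $U\times S^1$.
Pull-back gives isomorphisms
\[
H^\bullet(A)\cong H^\bullet(\hat A),\qquad
H^\bullet(A,Q_A)\cong H^\bullet(\hat A,Q_{\hat A}),
\]
which preserve the pairing if $S^1$ has length one.
\end{prop}

\pf The projection $\varpi$ onto $y^\perp$ is a section of $A|_U$ with
$\rho(\varpi)=0$ and $\theta(\varpi)=1$. This gives transitivity over
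$U\times S^1$. The anchor of $\hat A$ is tangent to $L\times S^1$.

We have $Q_{\hat A}=Q_A\otimes|dt|$. Each of the two complexes of
$\hat A$ consists of smooth functions of $t$ with values in the
corresponding complex of $A$, with differential
$d+\theta\wedge\partial_t$. The Lie derivative along $a\in\Gamma(A)$
becomes $L_a+\theta(a)\partial_t$. Each complex is the direct sum of the
cochains independent of $t$ and those with mean zero in $t$. The first
summands reproduce the complexes and the pairing of $A$. By
Mayer--Vietoris, it suffices to show that the second summands are acyclic
over $U$, over $T\setminus L$, and over $T$. We use (\ref{eq_cartan}).

Over $U$ and $T\setminus L$, take $a=\varpi$. By (\ref{eq_over-U}), the
bundles of cochains split into subbundles on which the Lie derivative is
$k+\partial_t$ for an integer $k$. This operator is bijective on
functions of mean zero.

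Over $T$, take $a=e$, for which $\theta(e)=-2$. Since $A_1=0$, the Lie
derivative is $\Eu-2\partial_t+k$, with $k=0$ for trivial coefficients
and $k=2$ for coefficients in $Q_{\hat A}$. The formula
\[
\phi\longmapsto\int_0^1\lambda^{k-1}\phi(\lambda v,\,t-2\log\lambda)\,d\lambda
\]
inverts it for $k=2$. For $k=0$, it inverts it on functions vanishing at
$v=0$. On the quotient by these functions the operator is $-2\partial_t$,
which is again bijective on functions of mean zero. \qed

\begin{thm}
\label{thm_sharp}
Let $n\geq5$. There is a singular, generically transitive Lie algebroid
of rank $r$ satisfying duality over some compact connected $n$-manifold
if and only if $r>n$. In that case the manifold can be chosen orientable
and the pairing perfect. For $n=4$ there are such examples of every rank
$r\geq6$.
\end{thm}

\pf Generic transitivity requires $r\geq n$, and Corollary
\ref{cor_rank-n} excludes $r=n$. Example \ref{exam_six} gives
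$(n,r)=(4,6)$, and Proposition \ref{prop_circle} then gives
$(n,r)=(5,6)$.

The product with the one-dimensional Lie algebra raises $r$ by one. The
product with $TS^1$ raises both $n$ and $r$ by one. Either product
tensors the two cohomologies with an exterior algebra on one generator;
in the second case this follows by averaging over $S^1$. So the pairing
remains perfect. \qed

\begin{rem}
\label{rem_open}
{\em We have not decided the following questions.

1) Does Theorem \ref{thm_open} extend to $r>n$? That is, if $\rho\neq0$
and duality with trivial coefficients holds on every open subset of a
connected $P$, must $A$ be transitive? Theorem \ref{thm_all} proves this
when more coefficients are allowed.

2) Are there examples as in Theorem \ref{thm_sharp} with $n=2$ or $3$, or
with $(n,r)=(4,5)$?

3) Can the hypothesis $H^0(A)=\R$ be removed from Corollary
\ref{cor_rank-n} for connected $P$?}
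\end{rem}

\appendix

\section{Coefficients in representations up to homotopy}
\label{sec_homotopy}

We use the definition of Arias Abad and Crainic \cite{ac}, which develops
the idea in Appendix A of \cite{elw}. A {\bf representation up to
homotopy} of $A$ is a $\mathbb Z$-graded vector bundle $E$ of finite
rank, with an operator $D$ of total degree one on
$\Gamma(\wedge^\bullet A^*\otimes E)$ that satisfies $D^2=0$ and the
Leibniz rule with respect to $d$. Duals and tensor products are defined
in the usual way, and evaluation $E\otimes E^*\to\R$ is a chain map.
Stokes' theorem therefore gives a pairing
\begin{equation}
\label{eq_pairing-E}
H^k(A,E)\times H^{r-k}_c(A,E^*\otimes Q_A)\longrightarrow\R .
\end{equation}

\begin{thm}
\label{thm_all}
A Lie algebroid $A$ over a connected manifold $P$ is transitive if and
only if, for every open set $W\subset P$ and every representation up to
homotopy $E$ of $A|_W$, the pairing (\ref{eq_pairing-E}) on $W$ is
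non-degenerate in all degrees.
\end{thm}

\pf Suppose that $A$ is transitive. The first two components of $D$ are a
bundle map $\partial:E\to E$ and an $A$-connection commuting with
$\partial$. Composing the connection with a splitting $TP\to A$ shows
that $\partial$ has locally constant rank. Its cohomology bundles
$\mathcal H^j$ are ordinary representations.

Filter by the degree in $\wedge^\bullet A^*$. The pairing defines a
filtered chain map from $C^\bullet(A|_W,E)$ to the algebraic dual of
$C^\bullet_c(A|_W,E^*\otimes Q_A)$. On the $E_2$ terms it is the
isomorphism of Theorem \ref{thm_transitive} for the $\mathcal H^j$. The
filtrations are finite, so this map is a quasi-isomorphism, and the
pairing is non-degenerate.

Conversely, suppose that all the pairings are non-degenerate and that $A$
is not transitive. We will find $W$, and $E$ concentrated in non-negative
degrees, such that $H^0(A|_W,E)=0$ although $E^0$ has a non-zero
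distributional section $\tau$ with $D\tau=0$. This gives a contradiction.
Indeed, the cochains of degree $r$ in $C^\bullet_c(A|_W,E^*\otimes Q_A)$
are the compactly supported densities with values in $(E^0)^*$, and all
of them are cocycles. The distribution $\tau$ annihilates the
coboundaries among them, so $H^r_c(A|_W,E^*\otimes Q_A)\neq0$.

By Theorem \ref{thm_open} there are two cases. If $\rho=0$, let $W$ be a
chart centred at a point, and let $E$ consist of trivial line bundles in
degrees $0$ and $1$, with $\partial$ equal to multiplication by the
coordinate $x_1$. Then $H^0(A|_W,E)=0$, and we take $\tau=\delta(x_1)$.

Otherwise $A$ is generically transitive and has an orbit of codimension
$q>0$. By the splitting theorem, there is a chart $W$ with coordinates
$(x,w)$, where $w\in\R^q$, in which the anchor is tangent to $w=0$.
Choose a frame $a_\alpha$ of $A|_W$ with dual frame $\xi^\alpha$.

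Consider the $q$-forms on the graded manifold whose algebra of functions
is $C^\bullet(A|_W)$, and let $D$ be the Lie derivative along the
homological vector field of $A$. This is a part of the Weil algebra of $A$
\cite{ac2}. It is the free $C^\bullet(A|_W)$-module on the monomials of
length $q$ in the $dx_i$ and $dw_i$, of degree $0$, and the
$d\xi^\alpha$, of degree $1$. It is thus a representation up to homotopy
$E$ with $E^0=\wedge^qT^*W$. For an ordinary $q$-form $\omega$,
\[
D\omega=\sum_\alpha\bigl(\pm\,\xi^\alpha\,L_{\rho(a_\alpha)}\omega
\ \pm\ d\xi^\alpha\,i_{\rho(a_\alpha)}\omega\bigr).
\]
If $\omega$ is smooth and $D\omega=0$, then $\omega$ vanishes wherever
$\rho$ is onto, hence everywhere. So $H^0(A|_W,E)=0$. On the other hand,
the current $\tau=\delta(w)\,dw_1\wedge\dots\wedge dw_q$ is closed, and
its contraction with any vector field tangent to $w=0$ vanishes. Hence
$D\tau=0$. \qed

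\begin{thebibliography}{99}

\bibitem{ac} C. Arias Abad and M. Crainic, Representations up to homotopy
of Lie algebroids, {\em J. Reine Angew. Math.} {\bf 663} (2012), 91--126.

\bibitem{ac2} C. Arias Abad and M. Crainic, The Weil algebra and the Van
Est isomorphism, {\em Ann. Inst. Fourier} {\bf 61} (2011), 927--970.

\bibitem{bl} J. Block, Duality and equivalence of module categories in
noncommutative geometry, in {\em A celebration of the mathematical legacy
of Raoul Bott}, CRM Proc. Lecture Notes {\bf 50}, Amer. Math. Soc., 2010,
311--339.

\bibitem{blm} H. Bursztyn, H. Lima and E. Meinrenken, Splitting theorems
for Poisson and related structures, {\em J. Reine Angew. Math.} {\bf 754}
(2019), 281--312.

\bibitem{cfm} M. Crainic, R. L. Fernandes and D. Mart\'inez Torres,
Poisson manifolds of compact types (PMCT 1), {\em J. Reine Angew. Math.}
{\bf 756} (2019), 101--149.

\bibitem{elw} S. Evens, J.-H. Lu and A. Weinstein, Transverse measures,
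the modular class, and a cohomology pairing for Lie algebroids,
{\em Quart. J. Math. Oxford} {\bf 50} (1999), 417--436;
arXiv:dg-ga/9610008.

\bibitem{fe} R. L. Fernandes, Lie algebroids, holonomy and characteristic
classes, {\em Adv. Math.} {\bf 170} (2002), 119--179.

\bibitem{gw} S. J. Greenfield and N. R. Wallach, Global hypoellipticity
and Liouville numbers, {\em Proc. Amer. Math. Soc.} {\bf 31} (1972),
112--114.

\bibitem{gmp} V. Guillemin, E. Miranda and A. R. Pires, Symplectic and
Poisson geometry on $b$-manifolds, {\em Adv. Math.} {\bf 264} (2014),
864--896.

\bibitem{hu} J. Huebschmann, Duality for Lie--Rinehart algebras and the
modular class, {\em J. Reine Angew. Math.} {\bf 510} (1999), 103--159.

\bibitem{km} J. Kubarski and A. Mishchenko, Nondegenerate cohomology
pairing for transitive Lie algebroids, characterization, {\em Cent. Eur.
J. Math.} {\bf 2} (2004), 663--707.

\bibitem{me} R. B. Melrose, {\em The Atiyah--Patodi--Singer index
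theorem}, A K Peters, 1993.

\bibitem{sc} A. Sch\"u{\ss}ler, The blow-down map in Lie algebroid
cohomology, arXiv:2406.17668.

\bibitem{st} M. Sti\'enon, Holomorphic Koszul--Brylinski homology,
{\em Int. Math. Res. Not.} (2011), 553--571.

\end{thebibliography}

\end{document}
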